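\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[sans]{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CH{{\mathcal H}}
\def\CO{{\mathcal O}}
\def\one{\mathds{1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[The Bony--Petkov estimate of the cut-off resolvent]
{An elementary proof of the Bony--Petkov estimate of the cut-off resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bony and Petkov which bounds the cut-off resolvent of a semiclassical ``black box'' operator, below the real axis, by the resolvent truncated in a distant ring. We move the contour of complex distortion and control the resolvent along the way by Gronwall's lemma. No non-trapping estimate and no pseudodifferential calculus is used. The bound, originally established for $- M h |\ln h| \leq \im z \leq 0$, is obtained in a strip whose width does not depend on $h$.
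\end{abstract}

\maketitle

\section{Introduction} \label{s1}

In this paper, we give a new proof of the main result of Bony and Petkov \cite{BP} on the continued resolvent of a semiclassical ``black box'' operator $P$. It states that, below the real axis and whatever the trapped set, $\varphi (P-z)^{-1} \varphi$ is controlled for every $\varphi \in C_0^\infty(\R^n)$ by the truncation of the resolvent to a single distant ring
\begin{equation*}
\CC_{a,b} = \{ x \in \R^n ; \ a < |x| < b \} .
\end{equation*}
This truncation is the one that enters the scattering amplitude. On the real axis it is $\CO(h^{-1})$ under fairly general hypotheses (see Burq \cite{Bu} and Cardoso and Vodev \cite{CV}), while $\varphi (P-z)^{-1} \varphi$ may be exponentially large. The comparison must therefore degenerate as $\im z \to 0$.

The proof in \cite{BP} glues $P$ to an auxiliary non-trapping operator, following Robert and Tamura \cite{RT}. It rests on the microlocal resolvent estimate of Nakamura, Stefanov and Zworski \cite{NSZ} (see also Martinez \cite{Ma}) for this operator in a logarithmic strip. We replace this whole step by a first order differential inequality. Besides the construction of the continued resolvent by complex distortion, we only use the interior elliptic estimate and the local solvability of the eikonal equation.

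Our hypotheses are those of \cite{BP}, which go back to Sj\"ostrand and Zworski \cite{SZ} and Sj\"ostrand \cite{Sj97,Sj01}. Let $n \geq 1$, $B(r) = \{ x \in \R^n ; \ |x| < r \}$, and let $P$ be self-adjoint on
\begin{equation*}
\CH = \CH_{R_0} \oplus L^2 ( \R^n \setminus B(R_0) ) ,
\end{equation*}
with a domain $\CD$ independent of $h \in ]0,1]$. The exterior parts of the elements of $\CD$ form the space $H^2(\R^n \setminus B(R_0))$, the functions of this space vanishing near $\partial B(R_0)$ belong to $\CD$, and $\one_{B(R_0)} (P+i)^{-1}$ is compact. Outside $B(R_0)$, $P$ acts as a self-adjoint differential operator on $L^2(\R^n)$,
\begin{equation*}
Q = \sum_{|\alpha| \leq 2} a_\alpha (x;h) (hD_x)^\alpha , \qquad a_\alpha (x;h) = a_\alpha^0 (x) + h a_\alpha^1 (x;h) .
\end{equation*}
Here $a_\alpha^0 , a_\alpha^1$ are bounded in $C_b^\infty(\R^n)$, the coefficients of order two do not depend on $h$, and $\sum_{|\alpha| = 2} a_\alpha(x) \xi^\alpha \gtrsim \xi^2$. The principal symbol $q(x,\xi) = \sum a_\alpha^0(x) \xi^\alpha$ is real. Lastly, the $a_\alpha$ extend holomorphically to a region
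\begin{equation*}
\Upsilon = \{ x \in \C^n ; \ |\im x| \leq \varepsilon_0 |\re x| , \ |\re x| \geq R_1 \} ,
\end{equation*}
with $\varepsilon_0 > 0$ and $R_1 > R_0$, and we have, uniformly in $h$,
\begin{equation} \label{limit}
\sum_{|\alpha| \leq 2} a_\alpha (x;h) \xi^\alpha \longrightarrow \xi^2 \qquad \text{as } x \to \infty \text{ in } \Upsilon .
\end{equation}
Cut-off functions are constant on $B(R_0)$ and act on $\CH_{R_0}$ by this constant. We write $\Vert \cdot \Vert$ for the norm of $\CH$ and for the operator norm on $\CH$.

We fix $[E_0,E_1] \subset ]0,+\infty[$ and a large number $a_0 > R_1$, which will depend only on $Q$, $E_0$ and $E_1$. A \emph{profile} is a function $g \in C^\infty(\R^n;\R)$ which vanishes near $\overline{B(a_0)}$ and equals $1$ outside a compact set. For $\theta > 0$ small, we set
\begin{equation*}
\Phi_g (x) = e^{i \theta g(x)} x , \qquad Q_g = \sum_{|\alpha| \leq 2} a_\alpha ( \Phi_g(x) ; h ) \big( {}^t d\Phi_g(x)^{-1} h D_x \big)^\alpha , \qquad P_g = P + ( Q_g - Q ) .
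\end{equation*}
Thus $P_g$, with domain $\CD$, is $P$ restricted to the contour $\Phi_g(\R^n)$. We put $G_g = (P_g - z)^{-1}$ when this inverse exists, and we reserve the notation $(P-z)^{-1}$ for the meromorphic continuation of the resolvent from $\im z > 0$.

If $g$ is a non-decreasing function of $|x|$ and $\theta$ is small, $\Phi_g(\R^n)$ is one of the contours used to define the resonances (see \cite{Sj97} and \cite[Section 3]{Sj01}). We take the following qualitative fact from that construction. For such $g$ and $\theta$, if $-2\theta < \arg z \leq 0$ and $z$ is not a resonance, then $P_g - z : \CD \to \CH$ is invertible and
\begin{equation} \label{def}
\chi (P-z)^{-1} \chi = \chi G_g \chi \qquad \text{for all } \chi \in C_0^\infty(\R^n) \text{ supported in } \{ g = 0 \} .
\end{equation}
Our first result compares two arbitrary profiles, monotone or not.

\begin{theorem}\sl \label{move}
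Let $g , \widetilde{g}$ be two profiles and $S = \supp ( \widetilde{g} - g )$. Let $\Omega$ be $\R^n$, or a ball $B(b)$, or a ring $\CC_{a,b}$, with $R_0 < a < b$. There exists $C > 0$ such that the following holds for $h , \theta$ small enough and $z \in [E_0,E_1] - i [0,1]$. If $P_g - z$ is invertible, then so is $P_{\widetilde{g}} - z$, and
\begin{align}
1 + \Vert \one_\Omega G_{\widetilde{g}} \one_\Omega \Vert &\leq e^{C \theta / h} \big( 1 + \Vert \one_\Omega G_g \one_\Omega \Vert \big) && \text{if } S \subset \Omega , \label{in} \\
\one_\Omega G_{\widetilde{g}} \one_\Omega &= \one_\Omega G_g \one_\Omega && \text{if } S \cap \overline{\Omega} = \emptyset . \label{out}
\end{align}
\end{theorem}

The identity \eqref{out} is the familiar invariance under distortion, which originates with Aguilar and Combes \cite{AC}. The estimate \eqref{in} follows from the infinitesimal form of this invariance; the idea of integrating a differential inequality for a deformed resolvent is that of Mourre \cite{Mo}. Distorted and cut-off resolvents have been compared by Bony, Fujii\'e, Ramond and Zerzeri \cite[Proposition D.1]{BFRZ} for $\theta = h |\ln h|$, and by Galkowski, Lafontaine and Spence \cite[Theorem 1.7]{GLS} for a fixed angle. Datchev \cite{Da} has a similar comparison for complex absorbing potentials. These three works rely on non-trapping estimates. We can now state the main result.

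\begin{theorem}\sl \label{main}
There exists $a_0 > R_0$ such that, for all $a_0 < a < b$ and $\varphi \in C_0^\infty(\R^n)$, there exist $c , C > 0$ such that
\begin{equation*}
\big\Vert \varphi (P-z)^{-1} \varphi \big\Vert \leq C \frac{h}{|\im z|} e^{C |\im z| / h} \big\Vert \one_{\CC_{a,b}} (P-z)^{-1} \one_{\CC_{a,b}} \big\Vert ,
\end{equation*}
for $h$ small enough and all $z \in [E_0,E_1] - i \, ]0,c]$ which are not resonances.
\end{theorem}

This contains \cite[Theorem 1.2]{BP}, where $|\im z| \leq M h |\ln h|$, since $M h |\ln h| \leq c$ for small $h$. For $\im z = 0$ the right hand side is infinite and there is nothing to prove.

\begin{remark}\sl \label{ball}
The same argument gives \cite[Theorem 1.1]{BP} in the larger strip: for $b > a_0$,
\begin{equation*}
\big\Vert \varphi (P-z)^{-1} \varphi \big\Vert \leq C e^{C |\im z| / h} \big\Vert \one_{B(b)} (P-z)^{-1} \one_{B(b)} \big\Vert ,
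\end{equation*}
for $h$ small enough and all $z \in [E_0,E_1] - i [0,c]$ which are not resonances.
\end{remark}

Two ideas of \cite{BP} are kept. One is to apply Green's formula both to the resolvent and to its adjoint. The other is to absorb the remainders by the following lower bound, which is essentially \cite[Proposition 1.5]{BP} and which we reprove.

\begin{proposition}\sl \label{low}
For $a_0 < a < b$, there exists $c > 0$ such that
\begin{equation*}
\big\Vert \one_{\CC_{a,b}} (P-z)^{-1} \one_{\CC_{a,b}} \big\Vert \geq \frac{c}{h + |\im z|} ,
\end{equation*}
for $h$ small enough and all $z \in [E_0,E_1] - i [0,c]$ which are not resonances.
\end{proposition}

The plan is the following. Theorem \ref{move} is proved in Section \ref{s2}. In Section \ref{s3}, we use it to pass to a contour which turns by an angle $\theta \simeq h + |\im z|$ inside the ring $\CC_{a,b}$. On this contour a direct energy estimate gives Theorem \ref{main}. Section \ref{s4} contains the quasimode construction behind Proposition \ref{low}.

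\section{Proof of Theorem \ref{move}} \label{s2}

We first record two consequences of ellipticity. For $a_0$ large and $\rho > 0$ small, the functions $a_\alpha ( e^{it} x ; h )$ are holomorphic and uniformly bounded in the complex domain
\begin{equation} \label{dom}
|t| < \rho , \qquad \operatorname{dist} \big( x , \R^n \setminus B(a_0) \big) < 1 .
\end{equation}
Moreover $\nabla g$ has compact support. By the Cauchy inequalities, the coefficients of the $h$-differential operator $W = Q_g - Q$ are thus $\CO(\theta)$ in $C_b^\infty$, and they vanish on $B(a_0)$. Denote formal adjoints by $\dagger$ and the semiclassical Sobolev spaces by $H^k_h$. For $\theta$ small, each $T \in \{ Q , Q_g , Q_g^\dagger \}$ is uniformly elliptic. The interior elliptic estimate, applied on unit balls in the variable $x/h$, gives
\begin{equation} \label{ell0}
\Vert u \Vert_{H^2_h(U)} \lesssim \Vert T u \Vert_{L^2(V)} + \Vert u \Vert_{L^2(V)} ,
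\end{equation}
whenever the open set $V$ contains a fixed uniform neighborhood of the open set $U$.

Taking $T = Q$, we get
\begin{equation} \label{rel}
\Vert W u \Vert + \Vert W^\dagger u \Vert \lesssim \theta \Vert (P \pm i) u \Vert , \qquad u \in \CD .
\end{equation}
For $\theta$ small, $P + W + i$ and $P + W^\dagger - i$ are therefore bijections from $\CD$ to $\CH$, and their inverses are adjoint to each other. Hence $P_g^* = P + W^\dagger$, with domain $\CD$. Next, let $L$ be $P_g - z$ or its adjoint, and let $K$ be a compact subset of $\Omega \setminus \overline{B(R_0)}$. Then \eqref{ell0} yields
\begin{equation} \label{ell}
\Vert u \Vert_{L^2(K)} + \Vert h \nabla u \Vert_{L^2(K)} \lesssim \Vert L u \Vert + \Vert \one_\Omega u \Vert , \qquad u \in \CD .
\end{equation}

Now let $g_s = (1-s) g + s \widetilde{g}$ for $0 \leq s \leq 1$, and write $\Phi_s , Q_s , P_s , G_s$ for the corresponding objects. The above estimates are uniform in $s$. Consider the complex vector field
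\begin{equation*}
X_s = \frac{i \theta ( \widetilde{g} - g )}{1 + i \theta \, x \cdot \nabla g_s} \, x \cdot \nabla ,
\end{equation*}
whose coefficients are supported in $S$ and are $\CO(\theta)$ in $C_b^\infty$.

\begin{lemma}\sl \label{lax}
We have $\partial_s Q_s = [ X_s , Q_s ]$.
\end{lemma}

\begin{proof}
Both sides vanish outside $S$, so we work near a point $x \in S$. Since $(x \cdot \nabla) \Phi_s = ( 1 + i \theta \, x \cdot \nabla g_s ) \Phi_s$, we have $X_s \Phi_s = \partial_s \Phi_s$. Thus $\partial_s ( F \circ \Phi_s ) = X_s ( F \circ \Phi_s )$ for every function $F$ holomorphic near $\Phi_s(x)$. By the chain rule, we also have $Q_s ( F \circ \Phi_s ) = (QF) \circ \Phi_s$, where $QF$ is holomorphic. Differentiating this identity in $s$, we obtain
\begin{equation*}
( \partial_s Q_s + Q_s X_s ) ( F \circ \Phi_s ) = X_s Q_s ( F \circ \Phi_s ) .
\end{equation*}
As $d\Phi_s(x)$ is invertible, the functions $F \circ \Phi_s$ realize every finite jet at $x$. The lemma follows.
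\end{proof}

Let $I$ be the largest interval of $[0,1]$ containing $0$ on which $P_s - z$ is invertible. The map $s \mapsto P_s$ is smooth with values in the bounded operators from $\CD$ to $\CH$. Hence $I$ is open in $[0,1]$, and $\partial_s G_s = - G_s ( \partial_s Q_s ) G_s$ on $I$. If $f \in \CH$ is smooth near $S$, so is $G_s f$ by elliptic regularity, and in particular $X_s G_s f \in \CD$. Writing $\partial_s Q_s = [ X_s , Q_s - z ]$, we get
\begin{equation} \label{ode}
\partial_s G_s f = X_s G_s f - G_s X_s f .
\end{equation}
Such vectors $f$ are dense in $\CH$.

Assume that $S \subset \Omega$, and put $m(s) = 1 + \Vert \one_\Omega G_s \one_\Omega \Vert$. We apply \eqref{ell}, with $K = S$, to $u = G_s \one_\Omega f$ and to $u = G_s^* \one_\Omega f$. This gives
\begin{equation*}
\Vert X_s G_s \one_\Omega \Vert + \Vert X_s^\dagger G_s^* \one_\Omega \Vert \lesssim \frac{\theta}{h} m(s) .
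\end{equation*}
The second operator is the adjoint of $\one_\Omega G_s X_s$. So \eqref{ode} implies $\Vert \partial_s ( \one_\Omega G_s \one_\Omega ) \Vert \leq C \theta h^{-1} m(s)$, and Gronwall's lemma gives
\begin{equation*}
m(s) \leq e^{C \theta / h} m(0) , \qquad s \in I .
\end{equation*}
The case $\Omega = \R^n$ shows that, for fixed $h, \theta, z$, the family $(G_s)_{s \in I}$ is bounded on $\CH$, and then from $\CH$ to $\CD$ by \eqref{rel}. By a Neumann series, $P_{s'} - z$ is invertible for all $s'$ within a fixed distance of $I$. Thus $I = [0,1]$, and \eqref{in} is proved.

Finally, if $S \cap \overline{\Omega} = \emptyset$, then $\one_\Omega X_s = X_s \one_\Omega = 0$. By \eqref{ode}, $\one_\Omega G_s \one_\Omega$ does not depend on $s$, which is \eqref{out}. \qed

\section{Proof of Theorem \ref{main}} \label{s3}

From now on, $z \in [E_0,E_1] - i [0,c]$ and we choose
\begin{equation} \label{angle}
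\delta = |\im z| , \qquad \theta = \frac{2 ( h + \delta )}{E_0} .
\end{equation}
We take $c$ and $h$ so small that $\theta$ meets the smallness conditions attached to the finitely many profiles used below. The number $\zeta = e^{2 i \theta} z$ satisfies
\begin{equation} \label{zeta}
\im \zeta \geq E_0 \sin 2\theta - \delta \geq E_0 \theta / 2 .
\end{equation}
In particular $-2\theta < \arg z \leq 0$, as required in \eqref{def}. We start with the region where the contour is a rotated copy of $\R^n$.

\begin{lemma}\sl \label{ext}
If $a_0$ is large enough, the following holds for every profile $g$. Let $L$ be $P_g - z$ or its adjoint, and let $v \in H^2(\R^n)$ be such that $g = 1$ near $\supp v$. Then $\theta \Vert v \Vert \lesssim \Vert L v \Vert$.
\end{lemma}

\begin{proof}
Near $\supp v$, we have $e^{2 i \theta} ( P_g - z ) = Q - \zeta + T$, where
\begin{equation*}
T = \sum_{|\alpha| \leq 2} c_\alpha ( \theta , x ) (hD_x)^\alpha , \qquad c_\alpha (t,x) = e^{i ( 2 - |\alpha| ) t} a_\alpha ( e^{it} x ; h ) - a_\alpha (x;h) .
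\end{equation*}
The $c_\alpha$ are holomorphic in the domain \eqref{dom} and vanish for $t = 0$. By \eqref{limit}, their supremum on this domain tends to $0$ as $a_0 \to \infty$, uniformly in $h$. The Cauchy inequalities then give
\begin{equation*}
\Vert T v \Vert + \Vert T^\dagger v \Vert \leq \varepsilon (a_0) \, \theta \Vert v \Vert_{H^2_h} , \qquad \text{with } \varepsilon (a_0) \to 0 \text{ as } a_0 \to \infty .
\end{equation*}
On the other hand, for $w \in \{ \zeta , \overline{\zeta} \}$, the self-adjointness of $Q$ and \eqref{zeta} give $\Vert (Q-w) v \Vert \geq E_0 \theta \Vert v \Vert / 2$. Together with \eqref{ell0}, this yields
\begin{equation*}
\theta \Vert v \Vert_{H^2_h} \leq C_0 \Vert (Q-w) v \Vert ,
\end{equation*}
where $C_0$ depends only on $Q , E_0 , E_1$. It suffices to choose $a_0$ with $C_0 \varepsilon (a_0) \leq 1/2$.
\end{proof}

Next we show that the distorted resolvent is controlled by its part in the ring where the contour turns.

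\begin{lemma}\sl \label{turn}
Let $A = \CC_{a',b'}$ with $a_0 < a' < b'$. Let $g$ be a profile equal to $0$ near $\overline{B(a')}$ and to $1$ near $\R^n \setminus B(b')$. If $P_g - z$ is invertible, then
\begin{equation*}
\delta \Vert G_g \Vert \lesssim 1 + \theta \Vert \one_A G_g \one_A \Vert .
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\chi_0 , \chi_1 \in C^\infty ( \R^n ; [0,1] )$ such that $\chi_0 = 1$ near $\overline{B(a')}$, $\chi_1 = 1$ near $\R^n \setminus B(b')$, and $g = j$ near $\supp \chi_j$ for $j = 0,1$. Let $L$ be $P_g - z$ or its adjoint, $u \in \CD$ and $f = L u$. The coefficients of $[ L , \chi_j ]$ are compactly supported in $A$, so \eqref{ell} gives
\begin{equation*}
\Vert [ L , \chi_j ] u \Vert \lesssim h \big( \Vert f \Vert + \Vert \one_A u \Vert \big) .
\end{equation*}
On $\chi_0 u$, the operator $L$ acts as $P - z$ or $P - \overline{z}$. Since $P$ is self-adjoint, we obtain
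\begin{equation*}
\delta \Vert \chi_0 u \Vert^2 = \big| \im \< L \chi_0 u , \chi_0 u \> \big| \lesssim | \< f , \chi_0^2 u \> | + h \big( \Vert f \Vert + \Vert \one_A u \Vert \big) \Vert \one_A u \Vert .
\end{equation*}
Lemma \ref{ext}, applied to $\chi_1 u$, gives
\begin{equation} \label{outer}
\theta \Vert \chi_1 u \Vert \lesssim \Vert f \Vert + h \Vert \one_A u \Vert .
\end{equation}
Since $1 \leq \chi_0^2 + \chi_1^2 + \one_A$ and $h + \delta \lesssim \theta \leq 1$, these two inequalities add up to
\begin{equation} \label{energy}
\delta \Vert u \Vert^2 \lesssim | \< f , \chi_0^2 u \> | + \theta^{-1} \big( \Vert f \Vert + \theta \Vert \one_A u \Vert \big)^2 .
\end{equation}

Put $k = 1 + \theta \Vert \one_A G_g \one_A \Vert$. We first use \eqref{energy} with $L = ( P_g - z )^*$ and $f = \one_A f$. The first term on the right is then at most $\Vert f \Vert \Vert \one_A u \Vert$, hence at most the second one. Therefore
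\begin{equation*}
\delta \Vert \one_A G_g \Vert^2 = \delta \Vert G_g^* \one_A \Vert^2 \lesssim \theta^{-1} k^2 .
\end{equation*}
We now use \eqref{energy} with $L = P_g - z$ and an arbitrary $f$. After multiplication by $\delta$, it gives
\begin{equation*}
\delta^2 \Vert G_g \Vert^2 \lesssim \delta \Vert G_g \Vert + \frac{\delta}{\theta} + \theta \delta \Vert \one_A G_g \Vert^2 \lesssim \delta \Vert G_g \Vert + k^2 .
\end{equation*}
As $k \geq 1$, this implies $\delta \Vert G_g \Vert \lesssim k$.
\end{proof}

To prove Theorem \ref{main}, fix $a < a' < b' < b$, set $A = \CC_{a',b'}$, and take $\psi \in C_0^\infty ( B(b) ; [0,1] )$ equal to $1$ near $\overline{B(b')}$. We use three profiles:
\begin{itemize}
\item $g_0$ is a non-decreasing function of $|x|$ which vanishes near $\overline{B(b)} \cup \supp \varphi$;
\item $g_1$ is as in Lemma \ref{turn};
\item $g_2 = g_0 + \psi g_1$.
\end{itemize}
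Thus $g_2 = g_1$ near $\overline{B(b')}$, while $g_2 - g_0$ is compactly supported in $\CC_{a,b}$. If $z$ is not a resonance, $P_{g_0} - z$ is invertible. By Theorem \ref{move}, so are $P_{g_1} - z$ and $P_{g_2} - z$. Set
\begin{equation*}
N = \big\Vert \one_{\CC_{a,b}} (P-z)^{-1} \one_{\CC_{a,b}} \big\Vert = \big\Vert \one_{\CC_{a,b}} G_{g_0} \one_{\CC_{a,b}} \big\Vert .
\end{equation*}
From \eqref{def} and \eqref{in} with $\Omega = \R^n$, we get
\begin{equation} \label{c1}
\big\Vert \varphi (P-z)^{-1} \varphi \big\Vert \lesssim \Vert G_{g_0} \Vert \leq e^{C \theta / h} \big( 1 + \Vert G_{g_1} \Vert \big) .
\end{equation}
From \eqref{out} with $\Omega = A$, followed by \eqref{in} with $\Omega = \CC_{a,b}$, we get
\begin{equation} \label{c2}
\Vert \one_A G_{g_1} \one_A \Vert = \Vert \one_A G_{g_2} \one_A \Vert \leq \big\Vert \one_{\CC_{a,b}} G_{g_2} \one_{\CC_{a,b}} \big\Vert \leq e^{C \theta / h} ( 1 + N ) .
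\end{equation}
Lemma \ref{turn} links \eqref{c1} to \eqref{c2}, and Proposition \ref{low} says that $1 \lesssim \theta N$. Hence
\begin{equation*}
\delta \big\Vert \varphi (P-z)^{-1} \varphi \big\Vert \lesssim e^{2 C \theta / h} ( 1 + \theta N ) \lesssim \theta e^{2 C \theta / h} N \leq h e^{( 2 C + 1 ) \theta / h} N .
\end{equation*}
Since $\theta / h = 2 ( 1 + \delta / h ) / E_0$, this is Theorem \ref{main}. \qed

\begin{proof}[Proof of Remark \ref{ball}]
Pick $a \in ]a_0 , b[$ and keep the same profiles. By \eqref{outer}, we have $\Vert u \Vert \lesssim \theta^{-1} \Vert L u \Vert + \Vert \one_{B(b')} u \Vert$ for $L = P_{g_1} - z$ and for its adjoint. Using these two inequalities in turn, we find
\begin{equation*}
\Vert G_{g_1} \Vert \lesssim \theta^{-1} + \Vert \one_{B(b')} G_{g_1} \Vert \lesssim \theta^{-1} + \Vert \one_{B(b')} G_{g_1} \one_{B(b')} \Vert .
\end{equation*}
We conclude by \eqref{c1}, by \eqref{c2} with $B(b')$ and $B(b)$ in place of $A$ and $\CC_{a,b}$, and by Proposition \ref{low}.
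\end{proof}

\section{Proof of Proposition \ref{low}} \label{s4}

We follow \cite[Section 4]{BP}. By \eqref{limit}, we may assume that $q(x,0) < E_0$ for $|x| \geq a_0$. Fix $y \in \CC_{a,b}$ and let $e_1$ be the first basis vector. For $E \in [E_0,E_1]$, the quadratic polynomial $t \mapsto q ( y , t e_1 ) - E$ has a positive leading coefficient and is negative at $0$. It thus has a simple positive root $t(E)$, and the Cauchy problem
\begin{equation*}
q ( x , \nabla \phi_E (x) ) = E , \qquad \phi_E \vert_{\{ x_1 = y_1 \}} = 0 , \qquad \nabla \phi_E (y) = t(E) e_1 ,
\end{equation*}
is non-characteristic. The method of characteristics (see e.g.\ \cite[Theorem 1.5]{DS}) provides a real solution near $y$, smooth in $(x,E)$. By compactness, the neighborhood of $y$ and the bounds on the derivatives of $\phi_E$ can be taken independent of $E \in [E_0,E_1]$.

Let $\chi \in C_0^\infty ( \CC_{a,b} )$ be supported in this neighborhood, with $\Vert \chi \Vert = 1$. Set $u = \chi e^{i \phi_E / h}$ with $E = \re z$. Then $f = (Q-z) u$ is supported in $\CC_{a,b}$ and satisfies, in $L^2$,
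\begin{equation*}
f = \big( q ( x , \nabla \phi_E ) - z \big) u + \CO (h) = \CO ( h + |\im z| ) .
\end{equation*}
Take $\theta$ as in \eqref{angle} and a profile $g$, non-decreasing in $|x|$, which vanishes near $\overline{B(b)}$. Then $( P_g - z ) u = f$, so that $u = G_g f$. By \eqref{def},
\begin{equation*}
1 = \Vert u \Vert = \big\Vert \one_{\CC_{a,b}} (P-z)^{-1} \one_{\CC_{a,b}} f \big\Vert \lesssim ( h + |\im z| ) \big\Vert \one_{\CC_{a,b}} (P-z)^{-1} \one_{\CC_{a,b}} \big\Vert ,
\end{equation*}
which is the desired bound. \qed

\end{document}
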